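\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}

\title{The exact regularity threshold for non-uniqueness for Radon transforms\\
with positive rotation invariant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_W$ be the Radon transform along $n$-dimensional planes in $\R^d$, $1\le n<d$, with a strictly positive rotation invariant weight $W$. We find all moduli of smoothness $\omega$ of $W$ which guarantee that $R_W$ is injective on compactly supported functions. The necessary and sufficient condition is $\int_0^1\Lambda(h)^{-4/n}\,dh/h=\infty$, where $\Lambda(h)=\max_{h\le t\le1}t^{-n/2}\omega(t)$. In particular, the modulus $h^{n/2}\log^\beta(1/h)$ guarantees injectivity exactly for $\beta\le n/4$. Whenever the integral converges, we construct a weight which is smooth outside one orbit of the orthogonal group and for which $R_W$ has an infinite-dimensional kernel in $C_0^\infty(\R^d)$. For $d\ge n+2$ we also show that the exponents $n/2$ and $n/4$ remain critical for weights without any symmetry.

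\medskip
\noindent\textbf{Keywords:} weighted Radon transforms, non-uniqueness, support theorems, Abel equations

\noindent\textbf{AMS Mathematics Subject Classification:} 44A12, 45E10, 53C65
\end{abstract}

\section{Introduction}

The subject of this paper is the transform
\begin{equation}\label{def}
R_Wf(P)=\int_P W(x,P)f(x)\,dx,
\end{equation}
where $P$ runs over the $n$-dimensional affine planes in $\R^d$, $1\le n<d$, and $f$ has compact support. By a weight we always mean a continuous strictly positive function $W$ on the manifold $Z=\{(x,P):x\in P\}$. It is called rotation invariant if
\begin{equation}\label{inv}
W(Ax,AP)=W(x,P)\quad\text{for all }A\in O(d).
\end{equation}

Quinto \cite{Q} proved that the hyperplane transform with a smooth rotation invariant weight is injective on compactly supported $L^2$ functions. For $d=2,3$ the class $C^1$ is enough; see the discussion in \cite{GN18}. Neither hypothesis can simply be dropped. For $d=2$, Markoe and Quinto \cite{MQ} gave a counterexample in which $W$ is only bounded and positive, and Boman \cite{B} gave one with a $C^\infty$ weight which is not rotation invariant.

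Goncharov and Novikov \cite{GN18} found a continuous rotation invariant weight with a non-trivial kernel in $C_0^\infty(\R^d)$ for $n=2$, and they expected such examples to exist for all $n<d$. In \cite{GN19} they treated $n=1$, with a weight of class $C^\alpha$ for all $\alpha<1/16$. That paper also contains ray transforms with infinite-dimensional kernels, for which rotation invariance is not asserted.

We determine, for all $n$ and $d$, exactly how regular such examples can be. For a modulus of smoothness $\omega$ of any order, put
\begin{equation}\label{Lam}
\Lambda(h)=\max_{h\le t\le 1}\frac{\omega(t)}{t^{n/2}},\qquad
\mathcal I(\omega)=\int_0^1\frac{dh}{h\,\Lambda(h)^{4/n}}.
\end{equation}
Theorems~\ref{T1} and \ref{T2} show that a rotation invariant weight of class $C^\omega$ with non-injective $R_W$ exists if and only if $\mathcal I(\omega)<\infty$. In the setting of \cite{GN18} ($n=2$), and for an ordinary modulus of continuity, this condition reads
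\begin{equation}
\int_0^1\frac{h\,dh}{\omega(h)^2}<\infty .
\end{equation}
So the continuous weight of \cite{GN18} can be replaced by a weight with modulus of continuity $h\log^\beta(1/h)$ for each $\beta>1/2$, but not for $\beta=1/2$. The threshold is thus different from Osgood's. For $n\ge3$ we obtain counterexamples of class $C^1$, for $n\ge5$ of class $C^2$, and so on.

For lines in $\R^d$, $d\ge3$, injectivity is known without symmetry if $W\in C^2$ \cite{F}, or if $W\in C^\alpha$, $\alpha>1$; see \cite{I} and the introduction of \cite{GN19}. Theorem~\ref{T3} gives injectivity without symmetry for all $d\ge n+2$ and the moduli $h^{n/2}\log^\beta(1/h)$, $\beta<n/4$.

From \cite{B}, \cite{GN18} we take the idea of writing $f$ as a series of oscillating terms on disjoint shells and of cancelling an error by means of a term lying further out. Here this device is applied only to exponentially small errors. The main part of the transform of each term is cancelled by a perturbation of the weight in resonance with that term itself. The passage from one frequency to the next is in the spirit of Pli\'s \cite{P}. In the uniqueness proofs we use the reduction by spherical harmonics as in \cite{Q} and slicing as in \cite{F}. We also smooth the coefficients on a scale tied to the frequency, an idea familiar from \cite{CDS}.

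Section~\ref{S2} fixes the notation. Sections~\ref{S3} and \ref{S4} contain the theorems and their derivation from several lemmas. The lemmas are proved in Sections~\ref{S5}--\ref{S9}.

\section{Some preliminaries}\label{S2}

\paragraph{Notations.}
Throughout, $a=n/2$. The letters $C,c$ denote positive constants which may change from line to line. We use the Abel operator
\begin{equation}
\A g(\tau)=\int_0^\infty u^{a-1}g(\tau-u)\,du .
\end{equation}
On functions with support bounded from the left, the square of $\A/\Gamma(a)$ is $n$-fold integration.

\paragraph{Rotation invariance.}
Let $x_P$ be the point of $P$ nearest to the origin. The functions
\begin{equation}\label{coord}
y=x-x_P,\qquad u=|y|^2,\qquad \tau=1-|x_P|^2
\end{equation}
are smooth on $Z$, and $1-|x|^2=\tau-u$. Condition \eqref{inv} means that $W=U(|y|,|x_P|)$ for some function $U$. If $W=1+w(\tau,u)$ and $f(x)=g(1-|x|^2)$, then polar coordinates in $P$ give
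\begin{equation}\label{radial}
R_Wf(P)=\frac{|\Sp^{n-1}|}{2}\int_0^\infty u^{a-1}(1+w(\tau,u))\,g(\tau-u)\,du .
\end{equation}
The set $\Sigma=\{\tau=u=0\}\subset Z$ consists of the pairs $(x,P)$ with $P$ tangent to the unit sphere at $x$. It is a single orbit of $O(d)$.

\paragraph{The classes $C^\omega$.}
A \emph{modulus of order} $m\in\mathbb N$ is a continuous non-decreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(+0)=0$ and $\omega(h)/h^m$ is non-increasing. A continuous function $W$ on $Z$ belongs to $C^\omega$ if, in every smooth chart and on every closed coordinate ball $K$,
\begin{equation}\label{class}
|\Delta_\xi^mW(p)|\le C_K\,\omega(|\xi|)\quad\text{for } p,\ p+m\xi\in K,\ 0<|\xi|\le1 .
\end{equation}
Here $\Delta_\xi W(p)=W(p+\xi)-W(p)$. For $m=1$ this is the usual bound on the modulus of continuity. For $\omega=h^\alpha$ and $m>\alpha$ it defines the local H\"older--Zygmund class, which equals $C^\alpha$ for non-integer $\alpha$ and contains $C^{\alpha-1,1}$ for integer $\alpha$.

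The function $\Lambda$ of \eqref{Lam} is continuous and non-increasing, and $\Lambda\ge\omega(1)>0$.

\paragraph{Smooth approximations.}
We need a standard fact, whose proof is recalled in Section~\ref{S5}.

\begin{lem}\label{L1}
For $W\in C^\omega$ there are smooth functions $W_j$, $j\ge0$, such that, locally uniformly and for all multi-indices $\alpha$,
\begin{equation}\label{appr}
|W-W_j|\le C\omega(2^{-j}),\qquad |\partial^\alpha(W_j-W_{j-1})|\le C_\alpha2^{j|\alpha|}\omega(2^{-j}).
\end{equation}
\end{lem}

Since $\omega(+0)=0$, summation in \eqref{appr} gives
\begin{equation}\label{small}
|\partial^\alpha W_j|=o(2^{j|\alpha|})\quad\text{as } j\to\infty,\quad \alpha\ne0 .
\end{equation}
The existence of approximations \eqref{appr} is preserved by multiplication by a smooth function and by composition with a smooth map. The constants are uniform for families of maps bounded in $C^\infty$.

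\section{Main results}\label{S3}

In this section $1\le n<d$ are arbitrary and $\omega$ is a modulus of any order.

\begin{thm}\label{T1}
Let $\mathcal I(\omega)<\infty$ and $0<\varepsilon<1$. Then there are a rotation invariant weight $W\in C^\omega$ and linearly independent radial functions $f_1,f_2,\ldots\in C_0^\infty(\R^d)$, supported in the closed unit ball, such that
\begin{equation}
R_Wf_l\equiv0,\qquad l=1,2,\dots
\end{equation}
Moreover, $|W-1|\le\varepsilon$ on $Z$, $W=1$ for $|x|\ge1$, and $W\in C^\infty(Z\setminus\Sigma)$.
\end{thm}

\begin{thm}\label{T2}
Let $\mathcal I(\omega)=\infty$ and let $W\in C^\omega$ be a rotation invariant weight. Let $f\in L^1(\R^d)$ have compact support and let $s_0\ge0$. If $R_Wf(P)=0$ for almost all $P$ with $|x_P|>s_0$, then $f(x)=0$ for almost all $|x|>s_0$.
\end{thm}

\begin{cor}
The transform $R_W$ is injective on $C_0^\infty(\R^d)$ for all rotation invariant weights $W\in C^\omega$ if and only if $\mathcal I(\omega)=\infty$. If $m\ge n/2$, $\beta\ge0$ and $\omega(h)=h^{n/2}\log^\beta(1/h)$ for small $h$, this happens if and only if $\beta\le n/4$.
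\end{cor}

In particular, rotation invariant weights of class $C^{n/2}$ give injective transforms, while one counterexample belongs to all the classes $C^\alpha$, $\alpha<n/2$. The singular set in Theorem~\ref{T1} cannot be reduced, because it is rotation invariant and, by Theorem~\ref{T2}, non-empty.

Theorem~\ref{T1} is obtained in Subsections~\ref{sf} and \ref{sw}, and Theorem~\ref{T2} in Subsection~\ref{su}.

\subsection{Construction of $f_l$}\label{sf}

Since $\mathcal I(\omega)<\infty$, the function $\Lambda$ is unbounded. For $k\ge1$ let $\mu_k=2^k$, and let $h_k$ be the largest number in $(0,1]$ such that
\begin{equation}\label{hk}
\omega(h_k)\ge h_k^a\mu_k^{a/2}.
\end{equation}
The sequence $h_k$ is non-increasing and tends to $0$. If $h>h_k$, then $2^{-k}<\Lambda(h)^{-4/n}$. Hence
\begin{equation}
\sum_k2^{-k}\log\frac1{h_k}=\int_0^1\sum_{k:\,h_k<h}2^{-k}\,\frac{dh}{h}\le2\,\mathcal I(\omega)<\infty .
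\end{equation}
We can therefore choose positive $L_k\to\infty$ with $\sum_kL_k2^{-k}\log(1/h_{k+1})<\infty$. Put
\begin{equation}
M_k=\mu_k^{1/2}+L_k\log\frac1{h_{k+1}},\qquad \ell_k=\frac{M_k}{\mu_k},\qquad
\nu_k=\pi\big\lceil h_k^{-1}\mu_k^{-1/2}\big\rceil,\qquad \lambda_k=\nu_k\mu_k .
\end{equation}
Then
\begin{equation}\label{par1}
\sum_k\ell_k<\infty,\qquad e^{-M_k}=O(h_{k+1}^N)\quad\text{for every }N .
\end{equation}
By \eqref{hk}, $h_k\mu_k^{1/2}\le\omega(h_k)^{1/a}\to0$. So for all large $k$ we have $\nu_k\ge16$, $M_k\ge3$ and
\begin{equation}\label{par2}
\nu_k^{-a}\le\omega(h_k),\qquad \ell_k^{-1}\le\mu_k^{1/2}\le h_k^{-1},\qquad
\nu_k\mu_k^{1/2}\le2\pi h_k^{-1},\qquad \lambda_k\le2\pi h_k^{-2}.
\end{equation}

Choose $k_1<k_2<\cdots$ so that these inequalities hold for $k\ge k_1\ge2$ and $\sum_l\sum_{k\ge k_l}10\ell_k<1/2$. Each $k$ occurs in only finitely many pairs $(k,l)$ with $k\ge k_l$. List these pairs in order of non-decreasing $k$. In this order, place open intervals $I_{k,l}\subset(0,1/2)$ of length $10\ell_k$ side by side from right to left, so that they accumulate at $0$. They are pairwise disjoint, and $I_{k+1,l}$ lies to the left of $I_{k,l}$.

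Fix $\Phi\in C_0^\infty((-4,4))$ with $0\le\Phi\le1$ and $\Phi=1$ on $[-3,3]$. We now fix $l$ and omit it from the notation where possible. Let $t_k$ be the centre of $I_k$, and define
\begin{gather}
z_k(t)=\frac{t-t_k}{\ell_k},\qquad
\gamma_k(t)=\exp\big(-M_kz_k(t)^2+i\lambda_k(t-t_k)\big),\qquad
g_k=\Phi(z_k)\re\gamma_k,\\
g=\sum_{k\ge k_l}A_kg_k,\qquad A_k=e^{-M_{k-1}/2},\qquad f_l(x)=g(1-|x|^2).
\end{gather}
We have $|g_k^{(q)}|\le C_q\lambda_k^q$. By \eqref{par1} and \eqref{par2}, every derivative of $A_kg_k$ tends to zero uniformly. The terms have disjoint supports, so $g$ is smooth. Thus $f_l\in C_0^\infty(\R^d)$, with support in the closed unit ball. The functions $f_l$ are non-zero and $f_lf_{l'}=0$ for $l\ne l'$, so they are linearly independent.

\subsection{Construction of $W$}\label{sw}

Let $\chi$ be the convolution of the indicator of $[0,1]$ with a real function in $C_0^\infty((1,2))$ of integral $1$. Then $\chi\in C_0^\infty((1,3))$ and, because $\nu_k\in\pi\mathbb N$,
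\begin{equation}\label{chi}
\int\chi(v)\,dv=1,\qquad\int\chi(v)e^{-2i\nu_kv}\,dv=0 .
\end{equation}
Writing $z=z_k(\tau)$ and $v=\mu_ku$, we define the resonant perturbation by
\begin{align}
w_k(\tau,u)&=-2\nu_k^{-a}\,\Phi(2z)\,\chi(v)\,v^{1-a}\,e^{-2zv+v^2/M_k}\,\re\big(b_k(z)e^{i\nu_kv}\big),\label{wk}\\
b_k(z)&=\nu_k^a\int_0^\infty\zeta^{a-1}e^{-i\nu_k\zeta+2z\zeta-\zeta^2/M_k}\,d\zeta .\label{bk}
\end{align}
On the support of $w_k$ we have $|z|<2$ and $|z_k(\tau-u)|=|z-v/M_k|<3$. In particular, $\tau-u\in I_k$ there. The error which remains after this perturbation is
\begin{equation}\label{ek}
e_k(\tau)=\int_0^\infty u^{a-1}(1+w_k(\tau,u))\,g_k(\tau-u)\,du .
\end{equation}
It is smooth and vanishes for $\tau\le t_k-4\ell_k$.

\begin{lem}\label{L2}
For every $q\ge0$ there is $C_q$, independent of $k$ and of the position of $I_k$, such that
\begin{align}
|b_k^{(q)}(z)|&\le C_q&&\text{for }|z|\le2,\label{best}\\
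|e_k^{(q)}(\tau)|&\le C_q\lambda_k^{2q+1}e^{-M_k}&&\text{for }\tau\le1.\label{eest}
\end{align}
\end{lem}

We remove this error using the next term of the series for $g$. Let
\begin{equation}\label{wt}
\widetilde w_k(\tau,u)=-\frac{A_k\,e_k(\tau)}{A_{k+1}H_{k+1}}\;u^{1-a}g_{k+1}(\tau-u),\qquad H_{k+1}=\int g_{k+1}^2(t)\,dt .
\end{equation}
For $\tau\le1$ this function vanishes unless $\tau-u\in I_{k+1}$ and $\ell_k\le u\le1$. If $e_k(\tau)\ne0$, then all of $I_{k+1}$ lies to the left of $\tau$. Consequently, for every $\tau$,
\begin{equation}\label{cancel}
A_{k+1}\int_0^\infty u^{a-1}\widetilde w_k(\tau,u)\,g_{k+1}(\tau-u)\,du=-A_ke_k(\tau).
\end{equation}
Restoring the index $l$ and using the functions \eqref{coord}, we put
\begin{equation}\label{W}
W=1+w(\tau,u),\qquad w=\sum_{l\ge1}\sum_{k\ge k_l}(w_{k,l}+\widetilde w_{k,l}).
\end{equation}
At each point at most two terms are non-zero. Clearly $W$ is rotation invariant and equals $1$ for $|x|\ge1$.

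\begin{lem}\label{L3}
The function \eqref{W} belongs to $C^\omega\cap C^\infty(Z\setminus\Sigma)$. If $k_1$ is large enough, then $|W-1|\le\varepsilon$.
\end{lem}

Lemmas~\ref{L2} and \ref{L3} are proved in Section~\ref{S6}.

Fix $l$ again. Since the intervals are disjoint, the only terms of $w$ which meet $g_k(\tau-u)$ are $w_k$ and, for $k>k_l$, $\widetilde w_{k-1}$. By dominated convergence, \eqref{ek} and \eqref{cancel},
\[
\int_0^\infty u^{a-1}(1+w(\tau,u))\,g(\tau-u)\,du=\sum_{k\ge k_l}\big(A_ke_k(\tau)-A_ke_k(\tau)\big)=0,\qquad\tau\le1 .
\]
In view of \eqref{radial}, this proves Theorem~\ref{T1}.

\subsection{Derivation of Theorem~\ref{T2}}\label{su}

The proof rests on two one-dimensional lemmas. Put $\rho_i=4^{-i-1}$ and $b=n/4$.

\begin{lem}\label{L4}
Let $V$ be a function near the origin of $\R^2$ which admits approximations \eqref{appr}, with $V(0,0)=1$. Let $g\in L^1(\R)$ vanish on $(-\infty,0)$ and satisfy
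\begin{equation}\label{abel}
\int_0^\infty u^{a-1}V(t,\sqrt u)\,g(t-u)\,du=0
\end{equation}
for almost all small $t>0$. Put $G=\A g/\Gamma(a)$ and
\begin{equation}
X(\tau)=\sup_{\eta>0}\ \eta^{-1/4}\int_{-\infty}^\tau|G(t)-G(t-\eta)|\,dt .
\end{equation}
Then there are $T,C_0>0$ such that $X(T)<\infty$ and
\begin{equation}\label{key}
X(\tau)\le C_0\Lambda(h)\Big(\sum_{i\ge0}\rho_i^{\,b}X(\tau-\rho_i)+h^{1/4}\Big)\quad\text{for all }\tau\le T,\ 0<h\le1 .
\end{equation}
\end{lem}

\begin{lem}\label{L5}
Let $X:(-\infty,T]\to[0,\infty)$ be non-decreasing, vanish on $(-\infty,0]$ and satisfy \eqref{key}. If $\mathcal I(\omega)=\infty$, then $X=0$ on $(-\infty,T)$.
\end{lem}

Both lemmas are proved in Section~\ref{S7}. Lemma~\ref{L5} is a relative of Gripenberg's uniqueness criterion for nonlinear Volterra equations \cite{G}.

The planes not containing the origin are smoothly parametrized by the triples $(E,\theta,s)$, where $E$ is an $(n+1)$-dimensional linear subspace, $\theta\in E$ is a unit vector, $s>0$, and $P=\{x\in E:x\theta=s\}$. By Fubini's theorem, for almost every $E$ the restriction $f|_E$ is integrable away from the origin and satisfies the vanishing hypothesis of Theorem~\ref{T2} in $E$. So we may assume that $d=n+1$, with $f$ integrable away from the origin.

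Let $Y$ be a spherical harmonic on $\Sp^n$ and let $f_Y(r)=\int_{\Sp^n}f(r\theta)Y(\theta)\,d\theta$. By the Funk--Hecke formula, the mean of $Y$ over $\{\theta:\theta\xi=c\}$, $\xi\in\Sp^n$, equals $Q(c)Y(\xi)$, where $Q$ is a polynomial with $Q(1)=1$. Integrating $R_Wf$ against $Y(\theta)$, we get
\begin{equation}\label{harm}
\int_0^\infty u^{a-1}U(\sqrt u,s)\,Q\Big(\frac{s}{\sqrt{s^2+u}}\Big)f_Y\big(\sqrt{s^2+u}\big)\,du=0\quad\text{for almost all }s>s_0 .
\end{equation}
Suppose that the right endpoint $R$ of the essential support of $f_Y$ exceeds $s_0$. Let $g(t)=f_Y(\sqrt{R^2-t})$ for $t\le R^2/2$, and $g(t)=0$ otherwise. Let
\[
V(t,r)=\frac{U(|r|,s)}{U(0,R)}\,Q\Big(\frac{s}{\sqrt{s^2+r^2}}\Big),\qquad s=\sqrt{R^2-t}.
\]
Here $U(|r|,s)$ is the value of $W$ at $x=(r,0,\dots,0,s)$, $P=\{x_{n+1}=s\}$, and this pair depends smoothly on $(t,r)$. Hence $V$ admits approximations \eqref{appr}, and \eqref{harm} takes the form \eqref{abel}.

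By Lemmas~\ref{L4} and \ref{L5}, $X=0$ on $(-\infty,T)$. As $G=0$ on $(-\infty,0)$, it follows that $G=0$ on $(-\infty,T)$. Applying $\A$ and differentiating $n$ times, we get $g=0$ there, contrary to the choice of $R$. Thus $f_Y=0$ on $(s_0,\infty)$ for all $Y$, which proves Theorem~\ref{T2}.

\section{Extension to the case of weights without symmetry}\label{S4}

In codimension at least two, giving up rotation invariance does not improve the exponents in our examples.

\begin{thm}\label{T3}
Let $d\ge n+2$, and suppose that $\Lambda(h)=O(\log^\beta(1/h))$ as $h\to0$, where $0\le\beta<n/4$. Let $W\in C^\omega$ be any weight, let $f\in L^2(\R^d)$ have compact support and let $s_0\ge0$. If $R_Wf(P)=0$ for almost all $P$ with $|x_P|>s_0$, then $f(x)=0$ for almost all $|x|>s_0$.
\end{thm}

For example, the two-plane transform in $\R^d$, $d\ge4$, is injective on such $f$ for every locally Lipschitz weight. The statement fails for $\beta>n/4$ by Theorem~\ref{T1}, and for $n=1$, $d=2$ by \cite{B}. We do not settle the endpoint $\beta=n/4$ for weights without symmetry.

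Let $\sigma=1/8$. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $L^2$ and $H^{-\sigma}$, and $\Lambda_J=\Lambda(2^{-J})$. For functions $v(x,\theta)$ on $\R^{n+1}\times\Sp^n$ and $u$ on $\R^{n+1}$ we write $R_vu(s,\theta)=\int_{x\theta=s}v(x,\theta)u(x)\,dx$.

\begin{lem}\label{L6}
Let $w$ be a function on $\R^{n+1}\times\Sp^n$ which admits approximations \eqref{appr}, with $w(0,\theta)\ge c>0$. There are $\delta_0\in(0,1)$ and $C$ with the following property. Let $J\in\mathbb N$, $0<\delta\le\delta_0$ and $\Lambda_J\delta^a\log(2/\delta)\le\delta_0$. Let $u',u''\in L^2$ be supported in $\{|x|\le\delta\}$ and $\{|x|\le1\}$, respectively, and let $R_w(u'+u'')=0$. Then
\begin{equation}
\|u'\|_*\le C\Lambda_J\big(\|u''\|_*+2^{-\sigma J}(\|u'\|+\|u''\|)\big).
\end{equation}
The constants depend only on $n$, $\omega$, $c$ and, on $\{|x|\le2\}\times\Sp^n$, on the constants in \eqref{appr} and the bounds for $w_0$ and its derivatives.
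\end{lem}

Lemma~\ref{L6} is proved in Section~\ref{S8}. We now deduce Theorem~\ref{T3} from it.

Suppose that the conclusion fails. After a dilation, the smallest closed ball about the origin containing the support of $f$ has radius $1$, and $T=1-s_0^2>0$. Define the non-decreasing function
\begin{equation}\label{Ndef}
\mathcal N(\tau)=\inf\big\{\|F\|_*:\ |F|\le|f|\text{ on }\R^d,\ \ F=f\text{ where }1-|x|^2<\tau\big\}.
\end{equation}
Then $\mathcal N(0)=0$. We claim that, for $\delta$ and $J$ as in Lemma~\ref{L6} and $0\le\tau\le T-\delta^2$,
\begin{equation}\label{step}
\mathcal N(\tau+\delta^2/4)\le C\delta^{-C}\big(\mathcal N(\tau)+2^{-\sigma J}\big).
\end{equation}

Let $F$ be admissible in \eqref{Ndef}. Consider the slices $z+E$, where $E$ is an $(n+1)$-dimensional subspace, $z\in E^\perp$ and $0\le1-|z|^2<\tau+\delta^2$. Take $z$ as the origin of the slice. Then $u'=(f-F)|_{z+E}$ is supported in the ball of radius $\delta$, and $u''=F|_{z+E}$ in the unit ball. All $n$-planes in the slice have $|x_P|>s_0$. So Lemma~\ref{L6} applies on almost every such slice. Its constants are uniform, since the slices lie in a compact family.

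Let $\pi_E$ be the orthogonal projection onto $E$ and $dE$ the invariant probability measure. For $H\in L^2(\R^d)$, Plancherel's theorem in $z$ gives
\[
\int_{E^\perp}\big\|H|_{z+E}\big\|_*^2\,dz=c\int(1+|\pi_E\xi|^2)^{-\sigma}|\widehat H(\xi)|^2\,d\xi .
\]
This is at least $c\|H\|_*^2$. Its mean over $E$ is at most $C\|H\|_*^2$, because $2\sigma<n+1$ and hence $\int|\pi_E\xi|^{-2\sigma}dE=C|\xi|^{-2\sigma}$.

Choose a smooth function $\psi$ on $\R^d$ with $0\le\psi\le1$ and $|\nabla\psi|\le C\delta^{-2}$, equal to $1$ for $1-|z|^2\le\tau+3\delta^2/4$ and to $0$ for $1-|z|^2\ge\tau+\delta^2$. Put $\Psi(x)=\int\psi(x-\pi_Ex)\,dE$. Minkowski's inequality, the preceding two bounds and Lemma~\ref{L6} give
\begin{equation}\label{av}
\|\Psi(f-F)\|_*^2\le C\iint\psi(z)^2\big\|(f-F)|_{z+E}\big\|_*^2\,dz\,dE\le C\Lambda_J^2\big(\|F\|_*+2^{-\sigma J}\|f\|\big)^2 .
\end{equation}
Let $\Omega=\{|x|<2,\ 1-|x|^2<\tau+\delta^2/2\}$. For $x\in\Omega$ we have $\psi(x-\pi_Ex)=1$ whenever $|\pi_Ex|\le\delta/2$. Since $d\ge n+2$, these $E$ form a set of measure at least $c\delta^{n+1}$. Thus $\Psi\ge c\delta^{n+1}$ on $\Omega$.

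Take $\kappa\in C_0^\infty(\Omega)$ with $0\le\kappa\le1$, $|\nabla\kappa|\le C\delta^{-2}$ and $\kappa=1$ for $0\le1-|x|^2\le\tau+\delta^2/4$. The $C^1$ norm of $\kappa/\Psi$, and hence its norm as a multiplier on $H^{-\sigma}$, is at most $C\delta^{-C}$. The function $F+\kappa(f-F)$ is admissible for $\mathcal N(\tau+\delta^2/4)$. Since $\Lambda_J\le C\delta^{-a}$, estimate \eqref{av} implies \eqref{step}.

Finally, fix $p$ with $2\beta/n<p<1/2$ and take $\delta=J^{-p}$. For large $J$ the conditions of Lemma~\ref{L6} hold. Applying \eqref{step} at most $4\delta^{-2}$ times, we obtain
\[
\mathcal N(T/2)\le\exp(CJ^{2p}\log J)\,2^{-\sigma J}\to0\quad\text{as }J\to\infty .
\]
Hence $f=0$ where $1-|x|^2<T/2$. This contradicts our normalization and proves Theorem~\ref{T3}.

\section{Proof of Lemma~\ref{L1}}\label{S5}

By a partition of unity it suffices to construct $W_j$ on a small coordinate ball, and only large $j$ matter. Take $\kappa\in C_0^\infty(\{|\xi|<1\})$ of integral $1$ and put
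\[
S_jW=W-(-1)^m\int\kappa(\xi)\,\Delta^m_{2^{-j}\xi}W\,d\xi .
\]
The unshifted terms cancel. Hence $S_j$ is convolution with $2^{j\dim Z}K(2^j\cdot)$ for a fixed $K\in C_0^\infty$. By \eqref{class}, $|W-S_jW|\le C\omega(2^{-j})$. Let $W_j=S_j^2W$. Then
\[
W-W_j=(1+S_j)(W-S_jW),\qquad W_j-W_{j-1}=(S_j+S_{j-1})(S_jW-S_{j-1}W).
\]
We let the derivatives fall on the kernel of $S_j+S_{j-1}$ and use $\omega(2h)\le2^m\omega(h)$. This gives \eqref{appr}. \qed

\section{Proofs of Lemmas~\ref{L2} and \ref{L3}}\label{S6}

\subsection{Proof of Lemma~\ref{L2}}

We omit the index $k$, keeping it only in $t_k$. In the sector $-\pi/6\le\arg\zeta\le0$ we have $\re\zeta^2\ge|\zeta|^2/2$. So the path in \eqref{bk} can be turned to the ray $\arg\zeta=-\pi/6$. As $\nu\ge16$, we get for $|z|\le2$
\[
|b^{(q)}(z)|\le2^q\nu^a\int_0^\infty r^{a+q-1}e^{-\nu r/2+4r}\,dr\le C_q .
\]
This is \eqref{best}.

With $z=z(\tau)$ and $v=\mu u$ we have
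\[
\gamma(\tau-u)=\gamma(\tau)\,e^{-i\nu v+2zv-v^2/M},\qquad\text{and so}\qquad\A\gamma(\tau)=\lambda^{-a}b(z)\gamma(\tau).
\]
Together with \eqref{wk} and \eqref{chi}, this gives
\[
\int_0^\infty u^{a-1}w(\tau,u)\gamma(\tau-u)\,du
=-\lambda^{-a}\Phi(2z)\gamma(\tau)\int\chi(v)\big(b(z)+\overline{b(z)}e^{-2i\nu v}\big)\,dv=-\Phi(2z)\A\gamma(\tau).
\]
The function $w$ is real, and on its support $g(\tau-u)=\re\gamma(\tau-u)$. Therefore
\begin{equation}\label{esplit}
e=\re\Big((1-\Phi(2z))\,\A\gamma-\A\big[(1-\Phi(z))\gamma\big]\Big).
\end{equation}
It suffices to consider $0\le\tau\le1$. Note that $1\le\ell^{-1}\le\mu\le\lambda$, so that each derivative of a cutoff costs at most $C\lambda$.

The function $\gamma$ is entire. At $t=t_k+\ell(\xi+i\eta)$, where $\xi\in\R$ and $0\le\eta\le1$, its modulus is $\exp(-M\xi^2+M\eta^2-\nu M\eta)$. Hence
\begin{equation}\label{gauss}
|\gamma^{(q)}(t)|\le C_q\lambda^q(1+|\xi|)^qe^{-M\xi^2-M\eta}.
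\end{equation}
The function $(1-\Phi(z))\gamma$ is supported in $|\xi|\ge3$. By \eqref{gauss} with $\eta=0$, its $q$-th derivative is at most $C_q\lambda^qe^{-M}e^{-\xi^2}$. So the second term of \eqref{esplit} satisfies \eqref{eest}.

For the first term we may assume that $1\le|z|\le\ell^{-1}$. In
\[
(\A\gamma)^{(q)}(\tau)=\int_0^\infty u^{a-1}\gamma^{(q)}(\tau-u)\,du
\]
we replace the path by the segment from $0$ to $-i\ell$ followed by the half-line $-i\ell+[0,\infty)$. On the segment $\xi=z$, and by \eqref{gauss} the contribution is at most $C_q\lambda^{2q}e^{-M}$. On the half-line $\eta=1$ and $\ell\le|u|\le2+|\xi|$, so the contribution is at most $C_q\lambda^{q+1}e^{-M}$. This proves \eqref{eest}. \qed

\subsection{Proof of Lemma~\ref{L3}}

For $|t-t_k|\le1/\lambda_k$ we have $g_k(t)\ge e^{-1}\cos1$. Hence $H_k\ge c/\lambda_k$. Also $A_k/A_{k+1}\le e^{M_k/2}$, and $h_k\le u\le1$ on the support of $\widetilde w_k$. By \eqref{wt}, \eqref{eest} and \eqref{par2},
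\[
|\partial^\alpha_{\tau,u}\widetilde w_{k,l}|\le C_\alpha h_{k+1}^{-C_\alpha}e^{-M_k/2},\qquad\tau\le1,\ u\ge0 .
\]
By \eqref{par1} the right-hand side tends to zero. The functions $\widetilde w_{k,l}$ have disjoint supports, so their sum converges with all derivatives. It is therefore smooth on $Z$. It belongs to $C^\omega$ because $\omega(h)\ge\omega(1)h^m$.

Next, formula \eqref{wk} can be written as
\[
w_k=\nu_k^{-a}\re\Big(F_k\big(z_k(\tau),\mu_k^{1/2}y\big)\,e^{i\nu_k\mu_k|y|^2}\Big).
\]
Here $F_k(z,Y)$ is supported in $\{|z|<2,\ 1<|Y|^2<3\}$, and by \eqref{best} each of its derivatives is bounded uniformly in $k$. From \eqref{par2} we get
\[
|\partial_{\tau,y}^\alpha w_{k,l}|\le C_\alpha\nu_k^{-a}\big(\ell_k^{-1}+\nu_k\mu_k^{1/2}\big)^{|\alpha|}\le C_\alpha\,\omega(h_k)\,h_k^{-|\alpha|}.
\]
As $\tau$ and $y$ are smooth on $Z$, the same bound holds on any closed coordinate ball. There
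\[
|\Delta_\xi^mw_{k,l}|\le C\omega(h_k)\min\big(1,(|\xi|/h_k)^m\big)\le C\omega(|\xi|),
\]
by the two monotonicity properties of $\omega$.

The functions $w_{k,l}$ have disjoint supports. Hence their sum converges uniformly, and at most $m+1$ of them contribute to a given $m$-th difference. So the sum is in $C^\omega$. On the support of $w_{k,l}$ both $\tau$ and $u$ tend to zero as $k\to\infty$, so the sum is locally finite outside $\Sigma$. Finally, the bounds with $\alpha=0$ show that $\sup|W-1|\to0$ as $k_1\to\infty$. \qed

\section{Proofs of Lemmas~\ref{L4} and \ref{L5}}\label{S7}

\subsection{Proof of Lemma~\ref{L4}}

Write $\|\cdot\|_\tau$ for the norm of $L^1(-\infty,\tau)$ and $D_\eta G=G-G(\cdot-\eta)$. Since $a\ge1/2$ and $g\in L^1$,
\begin{equation}\label{apriori}
\|D_\eta G\|_\tau\le C\int_{-\infty}^1\big|u_+^{a-1}-(u-\eta)_+^{a-1}\big|\,du\le C\min(1,\eta^{1/2}),\qquad\tau\le1 .
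\end{equation}
In particular, $X(1)<\infty$. Let $T\le1$ be a small number, to be fixed below.

\paragraph{One smooth kernel.}
Let $0<r\le\rho$. Let $K(t,u)$ be smooth, vanish unless $\rho\le u\le16\rho$, and satisfy $|\partial^\alpha K|\le r^{-|\alpha|}$ for $|\alpha|\le n+1$, $0\le t\le T$. Put $E_K(t)=\int K(t,u)g(t-u)\,du$, which is zero for $t<\rho$. We show that
\begin{equation}\label{one}
\|D_\eta E_K\|_\tau\le C\rho\,r^{1/4-a}\min(1,\eta/r)\,X(\tau-\rho),\qquad\tau\le T .
\end{equation}

By a partition of unity in $u$, split $K$ into $O(\rho/r)$ kernels which satisfy the same bounds up to a constant, each supported in an interval $u_0\le u\le u_0+r$ with $u_0\ge\rho$. For such a piece $K_0$ put $K^*=\Gamma(a)^{-1}\A\,\partial_u^nK_0$, where $\A$ acts in $u$. Then $K_0=\Gamma(a)^{-1}\A K^*$, and $K^*=0$ for $u<u_0$. Moreover,
\[
|K^*(t,u_0+v)|\le Cr^{-a}(1+v/r)^{-a-1}\quad(v\ge0),\qquad\int K^*(t,u)\,du=0 .
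\]
The bound is immediate for $v\le2r$, and for $v>2r$ it follows from $n$ integrations by parts. The integral vanishes because, in the same way, $\A\,\partial_u^{n-1}K_0=O(v^{-a})$ as $v\to\infty$. By associativity of convolution,
\[
E_{K_0}(t)=\int_0^\infty K^*(t,u_0+v)\big(G(t-u_0-v)-G(t-u_0)\big)\,dv .
\]
Since $a>1/4$, it follows that
\[
\|E_{K_0}\|_\tau\le Cr^{-a}X(\tau-\rho)\int_0^\infty(1+v/r)^{-a-1}v^{1/4}\,dv\le Cr^{5/4-a}X(\tau-\rho).
\]
Adding the pieces gives $\|E_K\|_\tau\le C\rho\,r^{1/4-a}X(\tau-\rho)$. The derivative $E_K'$ has the kernel $(\partial_t+\partial_u)K$, so it satisfies the same estimate with an extra factor $1/r$. These two estimates imply \eqref{one}.

\paragraph{Decomposition of the equation.}
Take a non-negative $\vartheta\in C_0^\infty((1/4,4))$ with $\sum_{i\in\mathbb Z}\vartheta(4^iu)=1$ for $u>0$. Let $T=4^{-i_0}$. For $t\le T$, only the indices $i\ge i_0$ are needed in \eqref{abel}. Given $h\in(0,1]$, choose $J\ge0$ with $2^{-J-1}<h\le2^{-J}$. Then
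\begin{equation}\label{omj}
\omega(2^{-j})\le2^{-ja}\Lambda(h),\qquad 0\le j\le J .
\end{equation}
Equation \eqref{abel} says that, for almost all $t\le T$,
\[
-\Gamma(a)G(t)=\sum_{i\ge i_0}\int\vartheta(4^iu)\,u^{a-1}\big(V(t,\sqrt u)-1\big)\,g(t-u)\,du .
\]
In the $i$-th term $\rho_i\le u\le16\rho_i$, and there we substitute
\begin{equation}\label{three}
V-1=(V_i-1)+\sum_{i<j\le J}(V_j-V_{j-1})+(V-V_{\max(i,J)}).
\end{equation}
We estimate the contributions of the three parts to $\eta^{-1/4}\|D_\eta G\|_\tau$. We use that the sum of $r^{1/4}\min(1,\eta/r)$ over dyadic $r$ is at most $C\eta^{1/4}$.

The first part gives a kernel with derivatives bounded by $\epsilon\rho_i^{a-1}\rho_i^{-|\alpha|}$, $|\alpha|\le n+1$. Here $\epsilon\to0$ as $i_0\to\infty$, by \eqref{appr}, \eqref{small} and $V(0,0)=1$. We apply \eqref{one} with $r=\rho=\rho_i$ and sum over $i$. The contribution is at most $C\epsilon X(\tau)$.

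The $j$-th term of the second part gives a kernel with derivatives bounded by $C\rho_i^{a-1}\omega(2^{-j})r^{-|\alpha|}$, where $r=2^{-i-j-2}\le\rho_i$. By \eqref{omj},
\[
\rho_i^a\,\omega(2^{-j})\,r^{-a}\le C\Lambda(h)\,\rho_i^{\,b}.
\]
We apply \eqref{one} and sum first over $j$, then over $i$. The contribution is at most $C\Lambda(h)\sum_i\rho_i^{\,b}X(\tau-\rho_i)$.

The third parts add up to a function whose norm in $L^1(-\infty,T)$ is at most $C\omega(2^{-J})\le C\Lambda(h)h^{1/2}$. For $\eta\ge h$ its contribution is at most $C\Lambda(h)h^{1/4}$.

For $\eta<h$ we use \eqref{apriori} instead of the decomposition, and get $\eta^{-1/4}\|D_\eta G\|_\tau\le Ch^{1/4}$. Taking the supremum over $\eta$, we obtain \eqref{key} with an additional term $C\epsilon X(\tau)$ on the right. This term is absorbed once $i_0$ is large, and the choice of $i_0$ does not depend on $h$. \qed

\subsection{Proof of Lemma~\ref{L5}}

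There is $C_1$ such that $\sum_i\rho_i^{\,b}e^{-\mu\rho_i}\le C_1\mu^{-b}$ for all $\mu>0$. Suppose that
\[
X\le h^{1/4}\ \text{ on }(-\infty,\tau_0),\qquad 2C_0C_1\Lambda(h)\le\mu^b .
\]
Let $S$ be the supremum of $e^{-\mu(\tau-\tau_0)}X(\tau)$ over $[\tau_0,T]$. Then $X(\tau)\le h^{1/4}+Se^{\mu(\tau-\tau_0)}$ for all $\tau\le T$. Substitution in \eqref{key} gives $S\le S/2+C\mu^bh^{1/4}$. Thus
\begin{equation}\label{gron}
X(\tau)\le C\mu^bh^{1/4}e^{\mu(\tau-\tau_0)},\qquad\tau_0\le\tau\le T .
\end{equation}
If $\Lambda$ is bounded, we fix a large $\mu$, take $\tau_0=0$ and let $h\to0$. This gives $X=0$.

Let $\Lambda$ be unbounded, and suppose that $X(T')>0$ for some $T'<T$. For large $k$, let $\eta_k$ be the smallest $h$ with $2C_0C_1\Lambda(h)\le2^{kb}$. Then $\eta_k$ decreases to $0$. For large $k$ the numbers
\[
\tau_k=\inf\{\tau:X(\tau)>\eta_k^{1/4}\}
\]
lie in $[0,T']$ and are non-increasing. Apply \eqref{gron} with $h=\eta_k$, $\mu=2^k$, $\tau_0=\tau_k$, and let $\tau$ decrease to $\tau_{k-1}$. After taking logarithms we get
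\[
2^{-k}\log(\eta_{k-1}/\eta_k)\le4(\tau_{k-1}-\tau_k)+Ck2^{-k}.
\]
The right-hand side is summable in $k$. On the other hand, $\Lambda^{-4/n}=\Lambda^{-1/b}\le C2^{-k}$ on $(\eta_k,\eta_{k-1})$. Hence $\mathcal I(\omega)<\infty$, a contradiction. \qed

\section{Proof of Lemma~\ref{L6}}\label{S8}

Below $\lambda,\lambda'$ run over $1,2,4,\dots$. Let $1=\sum_\lambda\varphi_\lambda(\xi)$ be a standard smooth dyadic partition of unity on $\R^{n+1}$. Thus $\varphi_1$ is supported in $|\xi|\le2$, and $\varphi_\lambda$ in $\lambda/2\le|\xi|\le2\lambda$ for $\lambda\ge2$. With $\widehat{u_\lambda}=\varphi_\lambda\widehat u$, the quantity $\|u\|_*^2$ is equivalent to $\sum_\lambda\lambda^{-2\sigma}\|u_\lambda\|^2$. Put
\[
T_vu(\xi)=\int e^{-ix\xi}\,v(x,\xi/|\xi|)\,u(x)\,dx .
\]
On the ray with direction $\theta$ this is the Fourier transform of $R_vu(\cdot,\theta)$. By Plancherel's theorem in one variable,
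\begin{equation}\label{planch}
\|T_vu\|_{L^2(|\xi|\le2\lambda)}\le C\lambda^a\|R_vu\|_{L^2(\R\times\Sp^n)} .
\end{equation}

\begin{lem}\label{L7}
Let $0<\delta\le1$ and $N\ge1/\delta$. Let $v$ be smooth, vanish for $|x|\ge2\delta$ and satisfy
\begin{equation}\label{Nb}
|\partial^\alpha_{x,\theta}v|\le C_\alpha N^{|\alpha|}\quad\text{for all }\alpha .
\end{equation}
Put $r=\max(1/N,\min(\delta,N/\lambda))$. If $u\in L^2$ and $\widehat u$ is supported in the support of $\varphi_{\lambda'}$, then
\begin{equation}
\|\varphi_\lambda T_vu\|\le C(Nr)^a\min\Big(1,\frac{\lambda}{N+\lambda'}\Big)^a\|u\| ,
\end{equation}
where $C$ depends only on $n$ and the constants $C_\alpha$.
\end{lem}

This estimate of Calder\'on--Vaillancourt type is proved in Section~\ref{S9}.

Let $v(x,\theta)=w(x,\theta)-w(0,\theta)$, with approximations $v_j=w_j(x,\theta)-w_j(0,\theta)$. The hypothesis $R_w(u'+u'')=0$ gives
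\begin{equation}\label{Teq}
w(0,\xi/|\xi|)\,\widehat{u'}(\xi)=-T_vu'(\xi)-T_wu''(\xi).
\end{equation}
We first estimate $\varphi_\lambda T_vu'$. Let $i$ be the least integer with $2^i\ge\max(1/\delta,\sqrt\lambda)$, and write
\[
v=v_i+\sum_{i<j\le J}(v_j-v_{j-1})+(v-v_{\max(i,J)}).
\]
We may multiply each term by $\kappa(x/\delta)$, where $\kappa\in C_0^\infty(\{|x|<2\})$ equals $1$ on the unit ball.

By \eqref{appr}, \eqref{small} and $v(0,\theta)=0$, the first term is then $\epsilon(\delta)$ times a function satisfying \eqref{Nb} with $N=2^i$, where $\epsilon(\delta)\to0$ as $\delta\to0$. For this $N$ we have $Nr\le4$, since either $N\le2/\delta$ or $N\le2\sqrt\lambda$.

The $j$-th term is $\omega(2^{-j})$ times a function satisfying \eqref{Nb} with $N=2^j$. Here $r=\min(\delta,N/\lambda)$ and $\omega(2^{-j})N^a\le\Lambda_J$. Summing over dyadic $N$, we have
\[
\sum_N\min\Big(\delta,\frac N\lambda\Big)^a\min\Big(1,\frac{\lambda}{N+\lambda'}\Big)^a\le C\delta^a\log\frac2\delta\,\min\Big(1,\frac\lambda{\lambda'}\Big)^{1/4}.
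\]
Indeed, for $N\le\lambda$ the first factors add up to at most $C\delta^a\log(2/\delta)$. For $N>\lambda$ the second factor is at most $(\lambda/N)^{1/4}\min(1,\lambda/\lambda')^{1/4}$, because $a\ge1/2$.

The last term is bounded by $C\omega(2^{-J})$. By \eqref{planch} and the Cauchy--Schwarz inequality on each hyperplane, it contributes at most $C\lambda^a2^{-Ja}\Lambda_J\|u'\|$.

Put $B=\epsilon(\delta)+\Lambda_J\delta^a\log(2/\delta)$. Since $\sigma=1/8$, Lemma~\ref{L7} and the above bounds give
\[
\lambda^{-\sigma}\|\varphi_\lambda T_vu'\|\le CB\sum_{\lambda'}\min\Big(\frac\lambda{\lambda'},\frac{\lambda'}\lambda\Big)^{\sigma}\lambda'^{-\sigma}\|u'_{\lambda'}\|+C\lambda^{a-\sigma}2^{-Ja}\Lambda_J\|u'\| .
\]
By Young's inequality for sequences,
\begin{equation}\label{Tv}
\Big(\sum_{\lambda\le2^J}\lambda^{-2\sigma}\|\varphi_\lambda T_vu'\|^2\Big)^{1/2}\le CB\|u'\|_*+C\Lambda_J2^{-\sigma J}\|u'\| .
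\end{equation}
The same argument applies to $w$ and $u''$, with $1$ in place of $\delta$ and a constant in place of $\epsilon(\delta)$. It gives \eqref{Tv} for $T_wu''$, with $\Lambda_J$ in place of $B$.

The frequencies $\lambda>2^J$ contribute at most $C2^{-\sigma J}\|u'\|$ to $\|u'\|_*$. So \eqref{Teq} and $w(0,\theta)\ge c$ yield
\[
\|u'\|_*\le CB\|u'\|_*+C\Lambda_J\big(\|u''\|_*+2^{-\sigma J}(\|u'\|+\|u''\|)\big).
\]
If $\delta_0$ is small, then $CB\le1/2$ and the lemma follows. \qed

\section{Proof of Lemma~\ref{L7}}\label{S9}

Put $q=\lambda/(N+\lambda')$. We first prove that
\begin{equation}\label{first}
\|\varphi_\lambda T_vu\|\le C(Nrq)^a\|u\| .
\end{equation}
Let $\Delta_\perp$ be the Laplacian in the directions orthogonal to $\theta$, and let $u^\theta=(1-N^{-2}\Delta_\perp)^{-n}u$. We have
\[
\int_{\Sp^n}\big(1+N^{-2}|\xi-(\xi\theta)\theta|^2\big)^{-2n}\,d\theta\le C\Big(\frac N{N+|\xi|}\Big)^n,
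\]
and therefore
\begin{equation}\label{tube}
\int_{\Sp^n}\|u^\theta\|^2\,d\theta\le C\Big(\frac N{N+\lambda'}\Big)^n\|u\|^2 .
\end{equation}

Let $v'$ satisfy \eqref{Nb} and be supported, in $x$, in a cube $Q$ of side $4r$. Integration by parts in the hyperplane gives $R_{v'}u=\int_{x\theta=s}u^\theta\,(1-N^{-2}\Delta_\perp)^nv'\,dx$. By the Cauchy--Schwarz inequality and \eqref{planch},
\begin{equation}\label{cube}
\|T_{v'}u\|^2_{L^2(|\xi|\le2\lambda)}\le C(\lambda r)^n\int_{\Sp^n}\int_Q|u^\theta|^2\,dx\,d\theta .
\end{equation}
If $N/\lambda\ge\delta$, then $r=\delta$, and \eqref{first} follows from \eqref{tube} and \eqref{cube} with $v'=v$.

Otherwise $\lambda\ge2$ and $r=\max(1/N,N/\lambda)$. By a smooth partition of unity, write $v=\sum_Qv_Q$, where the cubes $Q$ have side $4r$ and centres $x_Q\in r\mathbb Z^{n+1}$. As $r\ge1/N$, each $v_Q$ satisfies \eqref{Nb}. Let $\widehat{F_Q}=\varphi_\lambda T_{v_Q}u$, and consider
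\[
r^{-|\alpha|}\partial_\xi^\alpha\big(e^{ix_Q\xi}\widehat{F_Q}(\xi)\big)
=r^{-|\alpha|}\partial_\xi^\alpha\Big(\varphi_\lambda(\xi)\int e^{-i(x-x_Q)\xi}\,v_Q(x,\xi/|\xi|)\,u(x)\,dx\Big).
\]
When $r^{-1}\partial_\xi$ falls on the exponential, it produces a component of $(x-x_Q)/r$, and multiplication by it preserves \eqref{Nb} on $Q$. When it falls on the other factors, it costs at most $CN/(r\lambda)\le C$. So this expression is a finite sum of functions $T_{v'}u$, with $v'$ as in \eqref{cube}, multiplied by bounded functions supported in $|\xi|\le2\lambda$.

Using this for $|\alpha|\le n+1$, we see that $\|(1+|x-x_Q|/r)^{n+1}F_Q\|^2$ is bounded by the right-hand side of \eqref{cube}. Since $\sum_Q(1+|x-x_Q|/r)^{-2n-2}\le C$ and the cubes have bounded overlap,
\[
\Big\|\sum_QF_Q\Big\|^2\le C\sum_Q\big\|(1+|x-x_Q|/r)^{n+1}F_Q\big\|^2\le C(\lambda r)^n\int_{\Sp^n}\|u^\theta\|^2\,d\theta .
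\]
Together with \eqref{tube}, this proves \eqref{first}, and hence the lemma for $q\le1$.

If $q>1$, then $\lambda\ge2$, and we integrate by parts $n$ times:
\[
T_vu(\xi)=(i|\xi|)^{-n}\int e^{-ix\xi}\,(\theta\cdot\nabla_x)^n\big(v(x,\theta)u(x)\big)\,dx,\qquad\theta=\xi/|\xi| .
\]
Each derivative of $v$ costs $CN$, and each derivative of $u$ costs $C\lambda'$. Applying \eqref{first} to the resulting terms, we get the bound $C(Nrq)^aq^{-n}\|u\|\le C(Nr)^a\|u\|$. \qed

\end{document}
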